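# Generic ramification of wild Galois covers of curves in equal characteristic $p>0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group. We ask whether every $G$-cover of curves in characteristic $p$ deforms, with constant genus, to a cover whose local differents are bounded in terms of $G$ alone. We prove this, with an explicit bound, when the Sylow $p$-subgroups of $G$ are abelian. For an arbitrary $G$ we prove it conditionally, assuming a weak form of local uniformisation for the field of invariants of the regular representation. Equivalently, a group without such a bound would disprove local uniformisation. We deduce results on the generic points and the dimensions of wild Hurwitz spaces.

## 0. Introduction

This paper concerns the generic points of the moduli spaces of wildly ramified Galois covers of curves. Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a finite group. In a smooth family of tame $G$-covers the branch points never meet, and each is described by a conjugacy class of $G$. Wild branch points can merge while the covering curve stays smooth, and the different at a single point can be arbitrarily large. A theory of wild Hurwitz spaces, which was one of the motivations of Saïdi's paper [S], therefore has to answer the following question.

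*For fixed $G$, is the ramification at the generic points of the irreducible components bounded independently of the genus?*

The answer is yes for cyclic groups. This is the equal characteristic deformation theorem of Pop [Po], which together with [O-W] proves the Oort conjecture. Obus [O] extended it to groups $\mathbb Z/p^n\rtimes\mathbb Z/m$. The components for cyclic groups are studied in [P-Z], [D] and [D-H], and logarithmic Hurwitz spaces in [Hi]. Deformations which keep the ramification fixed are studied in [Pr]. We know of no earlier answer for a general class of groups with non-cyclic Sylow subgroups.

In section I we define an invariant $N(G)\le\infty$. It is the smallest number such that every branch point with inertia in $G$ can be split, keeping the covering curve smooth, into points with different at most $N(G)$.

In section II we show that all local actions of subgroups of $G$, whatever their conductors, come from arcs on one scheme of finite type. In section III we split these arcs. Let $F_G=k(x_\sigma:\sigma\in G)^G$. We say that a function field satisfies (U) if its valuations can be uniformised by smooth algebras, not necessarily birationally (cf. 3.2).

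**Theorem 3.3.1.** *Let $G$ be any finite group. If $F_G$ satisfies (U), then $N(G)$ is finite.*

Condition (U) follows from Zariski's local uniformisation conjecture. We have not been able to remove it, so for general $G$ our answer is conditional. In section IV we use Artin-Schreier-Witt theory to give an unconditional answer for a class which contains the groups considered in [S], [Po] and [O], as well as the groups $\mathrm{SL}_2(\mathbb F_{p^r})$.

**Theorem 4.3.1.** *Assume that the Sylow $p$-subgroups of $G$ are abelian, of order $p^\ell$ and exponent $p^n$. Then $N(G)\le(\ell p^{n\ell}+1)|G|$.*

In section V we pass to projective curves. Let $\mathcal H_{g,G}$ be the stack of smooth curves of genus $g\ge2$ with a faithful action of $G$.

**Theorem 5.1.1, 5.2.1.** *Assume that $N(G)$ is finite. Then at the generic point of every irreducible component of every $\mathcal H_{g,G}$, all local differents are at most $N(G)$. If moreover $G$ is a non-trivial $p$-group, the dimension of the space of $G$-covers of $\mathbb P^1$ of genus $g$ is, for large $g$, a quasi-linear function of $g$ with rational slope.*

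Several ideas come from earlier work. Lifting arcs to a resolution and making them transversal there is Nash's argument [N]. Ramified Galois covers are treated as points of a stack of finite type in [To], and wild covers are related to arcs on quotient varieties in the wild McKay correspondence [Y]. The substitution in section IV is modelled on those of [Po] and [O]. What has to be added there is the simultaneous control of all characters of a non-cyclic group.

## I. Local actions and their deformations

**1.1.** Throughout, $R$ denotes the integral closure of $k[[\pi]]$ in a finite extension of $k((\pi))$. We enlarge $R$ freely, write $K$ for its fraction field, and keep the letter $\pi$ for a uniformiser.

A *local action* of a finite group $I$ is a faithful action on the $k$-algebra $k[[z]]$. Then $I=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. The *different* of the action is
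$$d=\operatorname{ord}_z\prod_{\sigma\ne1}(\sigma z-z).$$

A *deformation* is an action of $I$ on the $R$-algebra $R[[z]]$ which reduces to the given one. The series
$$D=\prod_{\sigma\neq1}(\sigma z-z)\in R[[z]]$$
then has $d$ zeros, counted with multiplicity, in the open unit disc over $\overline K$. They are the ramification points of the geometric generic fibre. The multiplicity of a zero $y$ is the different of the inertia group at $y$. We call these multiplicities the *generic differents* of the deformation.

**1.2. Definition.** Let $G$ be a finite group. We denote by $N(G)$ the smallest $N\le\infty$ such that every local action of every subgroup of $G$ has a deformation whose generic differents are all at most $N$.

**1.3. Examples.** If $p\nmid|G|$ then $N(G)<|G|$. For $G=\mathbb Z/p$ one has $N(G)=p(p-1)$, since by [P-Z] a point of Artin conductor $c$ splits exactly when $c>p$.

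## II. Local actions as arcs on a fixed scheme

**2.1. The scheme $H_G$.** For a $k$-algebra $B$, let $H_G(B)$ be the set of pairs consisting of:

- a monic polynomial $f\in B[Z]$ of degree $|G|$;
- an action of $G$ on the $B$-algebra $A=B[Z]/(f)$ such that $f(T)=\prod_{\sigma\in G}(T-\sigma Z)$ in $A[T]$.

These are polynomial conditions on the coefficients of $f$ and of the elements $\sigma Z$. Hence $H_G$ is an affine $k$-scheme of finite type. Let $\Delta$ be the function on $H_G$ given by the discriminant of $f$.

**2.1.1. Lemma.** *The open subscheme $H_G[1/\Delta]$ is smooth and irreducible, with function field $F_G$.*

**Proof.** If $\Delta$ is invertible, so are the elements $\sigma Z-\tau Z$ for $\sigma\ne\tau$. Then
$$A\otimes_BA=A[T]\Big/\prod_\sigma(T-\sigma Z)=\prod_\sigma A,$$
so $A$ is a $G$-torsor. Conversely, a function on a $G$-torsor whose conjugates differ by units generates the algebra of the torsor. This can be checked after trivialising the torsor.

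Thus $H_G[1/\Delta]$ classifies $G$-torsors with an equivariant map to the open set $V\subset\operatorname{Spec}k[x_\sigma]$ where the coordinates are pairwise distinct. Since $G$ acts freely on $V$, this scheme is $V/G$. ∎

**2.2. The arc of a local action.** Consider a local action of a subgroup $I\subset G$, and write $k[[z]]^I=k[[t]]$. The induced $G$-algebra $A_0=\operatorname{Ind}_I^Gk[[z]]$ is a product of $[G:I]$ copies of $k[[z]]$. The first factor carries the given action of $I$.

Choose distinct constants $c_1=0,c_2,\dots\in k$ and put $Z=(z+c_j)_j$. By Nakayama's lemma $Z$ generates $A_0$ over $k[[t]]$. Its characteristic polynomial is $\prod_\sigma(T-\sigma Z)$, because $A_0[1/t]$ is a $G$-torsor. We obtain an arc
$$\gamma\in H_G(k[[t]]),\qquad \Delta(\gamma)\ne0 .$$

**2.2.1. Proposition.** *Let $\gamma_R\in H_G(R[[t]])$ be a lift of $\gamma$. Assume that all zeros of $\Delta(\gamma_R)$ in the open unit disc over $\overline K$ have multiplicity at most $M$. Then the local action has a deformation whose generic differents are at most $M$.*

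**Proof.** Let $A=R[[t]][Z]/(f)$ be the algebra given by $\gamma_R$. It is finite and free over $R[[t]]$, and $A/\pi A=A_0$. So it is a product of complete local rings lifting the factors of $A_0$.

The first factor $A_1$ is stable under $I$, is flat over $R$, and reduces to $k[[z]]$. Hence $A_1=R[[z]]$, where $z$ is the image of $Z$. This is a deformation of the local action.

In $A_1$ the elements $Z-\sigma Z$ with $\sigma\notin I$ are units. So the image of $f'(Z)$ in $A_1$ is a unit times the series $D$ of 1.1. Since $\Delta(\gamma_R)$ is the norm of $f'(Z)$ up to sign, it is divisible by $\operatorname{Nm}_{A_1/R[[t]]}(D)$.

Enlarge $R$ so that the zeros of $D$ are rational. Let $y$ be one of them and put $x=t(y)$. The order of $\operatorname{Nm}(D)$ at the prime $(t-x)$ is the length of the localisation of $A_1/(D)$ at that prime. This length is at least the multiplicity of $y$ as a zero of $D$. That multiplicity is therefore at most $M$. ∎

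No condition had to be imposed on $\gamma_R$ to keep the covering curve smooth. The good reduction problem has been absorbed into the singularities of $H_G$, and these do not depend on the conductor.

## III. Splitting of arcs and of branch points

**3.1.** We first treat arcs on a smooth variety.

**3.1.1. Lemma.** *Let $Y$ be a smooth connected affine $k$-scheme and $h\neq0$ a function on $Y$. Let $M$ bound the multiplicities of the components of $\operatorname{div}(h)$. Then every $\gamma\in Y(k[[t]])$ with $h(\gamma)\ne0$ has a lift $\gamma_R\in Y(R[[t]])$ such that all zeros of $h(\gamma_R)$ in the open unit disc over $\overline K$ have multiplicity at most $M$.*

**Proof.** We may assume that $h$ vanishes at the centre of $\gamma$. Identify the completed local ring of $Y$ there with $k[[v_1,\dots,v_r]]$, and let $\gamma$ be given by $v=u(t)$.

Let $h_0$ be a local equation of the reduced divisor of $h$, so that $h$ divides $h_0^M$. As $k$ is perfect, this divisor is generically smooth. So no prime factor of $h_0$ in $k[[v]]$ divides all the derivatives $\partial_jh_0$.

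Introduce $2r$ parameters $a=(a_j)$ and $b=(b_j)$, and put
$$v=u(t)+a+bt .$$
This identifies $k[[a,b,t]]$ with $k[[v,b,t]]$. The derivative of $h_0(v)$ with respect to $t$, with $a$ and $b$ fixed, is
$$\sum_j\partial_jh_0(v)\,\bigl(u_j'(t)+b_j\bigr).$$
The prime factors of $h_0$ in $k[[v,b,t]]$ are its prime factors in $k[[v]]$. If one of them divided this derivative, it would divide the coefficient $\partial_jh_0$ of every $b_j$, which is impossible. So $h_0$ is coprime to its $t$-derivative.

Since $h_0(u(t))\ne0$, we can write $h_0$ as a unit times a distinguished polynomial $W\in k[[a,b]][t]$. By the above, $W$ and $\partial W/\partial t$ are coprime. Hence the discriminant of $W$ is a non-zero element of $k[[a,b]]$.

Choose a local homomorphism $k[[a,b]]\to k[[\pi]]$ which does not kill this discriminant. It defines a lift $\gamma_R$ for which $h_0(\gamma_R)$ has only simple zeros. The zeros of $h(\gamma_R)$ then have multiplicity at most $M$. ∎

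**3.2. Condition (U).** Let $F$ be a finitely generated field over $k$. We consider the following condition.

**(U)** *For every valuation ring $\mathcal O$ of $F$ containing $k$, and every finitely generated $k$-subalgebra $A\subset\mathcal O$, the inclusion factors as $A\to B\to\mathcal O$ with $B$ smooth over $k$.*

Local uniformisation asks in addition that $B\to\mathcal O$ be injective. We do not need this.

**3.2.1. Proposition.** *Let $X$ be an affine $k$-scheme of finite type and $\Delta$ a function on $X$. Assume that $X[1/\Delta]$ is smooth and irreducible, and that its function field $F$ satisfies (U). Then there is an integer $M$ with the following property. Every $\gamma\in X(k[[t]])$ with $\Delta(\gamma)\ne0$ has a lift $\gamma_R\in X(R[[t]])$ such that all zeros of $\Delta(\gamma_R)$ in the open unit disc over $\overline K$ have multiplicity at most $M$.*

**Proof.** Let $A$ be the image of $\Gamma(X,\mathcal O_X)$ in $F$. Let $\mathcal Z$ be the Zariski-Riemann space of valuation rings of $F$ containing $A$.

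For each $\mathcal O\in\mathcal Z$ choose a factorisation $A\to B\to\mathcal O$ as in (U), with $\operatorname{Spec}B$ connected. The valuation rings containing the image of $B$ in $F$ form an open neighbourhood of $\mathcal O$. Since $\mathcal Z$ is quasi-compact, there are finitely many factorisations $A\to B_i\to F$ such that every ring in $\mathcal Z$ contains the image of some $B_i$.

The image of $\Delta$ in each $B_i$ is non-zero. Let $M$ bound the multiplicities of its divisor on all the schemes $\operatorname{Spec}B_i$.

Now let $\gamma$ be an arc as in the statement. Its generic point maps to a point $\xi\in X[1/\Delta]$, and $\gamma$ embeds the residue field $\kappa(\xi)$ in $k((t))$. The local ring at $\xi$ is regular. So it is dominated by a valuation ring $\mathcal O_1$ of $F$ with the same residue field: take the lexicographic valuation attached to a regular system of parameters.

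Let $\mathcal O\subset\mathcal O_1$ be the inverse image of $\kappa(\xi)\cap k[[t]]$. Then $\mathcal O\in\mathcal Z$, and the map $\mathcal O\to k[[t]]$ induces $\gamma$. For a suitable $i$ the composite $B_i\to\mathcal O\to k[[t]]$ is an arc on $\operatorname{Spec}B_i$ above $\gamma$. Apply 3.1.1 to this arc and map the resulting lift to $X$. ∎

**3.3.** We can now state the main result for arbitrary groups.

**3.3.1. Theorem.** *Let $G$ be a finite group such that $F_G$ satisfies (U). Then $N(G)$ is finite.*

**Proof.** By 2.1.1, Proposition 3.2.1 applies to $(H_G,\Delta)$ and gives an integer $M$. By 2.2 and 2.2.1 we have $N(G)\le M$. ∎

**3.3.2. Corollary.** *If some finite group has $N(G)=\infty$, then local uniformisation, and hence resolution of singularities, fails over $k$ in dimension $|G|$.*

**3.3.3. Remarks.**

**1.** Local uniformisation is known in dimension at most three [C-P], which covers only the groups of order at most three. General resolution theorems have been announced, for instance in [Hu]. We do not rely on them.

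**2.** Temkin's uniformisation after a purely inseparable extension [T] cannot replace (U) in this proof. It lifts the arc $\gamma(t^{p^r})$ instead of $\gamma(t)$, and the cover defined by that arc is singular.

## IV. Groups with abelian Sylow $p$-subgroups

This section does not use (U).

**4.1. Artin-Schreier-Witt theory.** Let $\kappa$ be an algebraically closed field of characteristic $p$. A Witt vector $(f_0,\dots,f_{n-1})\in W_n(\kappa((x)))$ defines a Galois character with values in $\mathbb Z/p^n$. The character depends only on the class of the vector modulo $F-1$. By *conductor* we mean its Artin conductor.

If $f_l$ has a pole of order $N_l\ge0$, the conductor is at most
$$1+\max_lp^{n-1-l}N_l.\tag{1}$$
Equality holds if the non-zero $N_l$ are prime to $p$ and there is at least one of them. The conductor is $0$ if there are no poles (cf. [Br], [Ga]). We write $[g]$ for the Teichmüller lift of $g$.

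**4.1.1. Lemma.** *Let $c\in W_n(\kappa)$ have additive order $p^{o+1}$, and let $g\in\kappa((x))$ have a pole of order at most $N$, where $N\geq 0$.*

**a)** *The conductor of $c[g]$ is at most $p^oN+1$. Equality holds if the pole has order exactly $N$ and $p\nmid N$.*

**b)** *If $p\mid N$, the conductor of $c[g]$ is at most $p^oN$.*

**Proof.** Since $p=VF\equiv V$ modulo $F-1$, we may assume that $n=o+1$ and that $c=(c_0,\dots,c_o)$ is a unit. Then
$$c[g]=\sum_lV^l[c_lg^{p^l}]\equiv\bigl(c_0g,\ c_1^{1/p}g,\ \dots,\ c_o^{1/p^o}g\bigr),$$
and a) follows from (1).

For b), we may assume by a) that $N>0$ and $g=\gamma x^{-N}(1+xu)$, with $\gamma\in\kappa^\times$ and $u\in\kappa[[x]]$. Then
$$c[g]=c[\gamma x^{-N}]+[\gamma x^{-N}]\,w,\qquad w=c\,([1+xu]-1).$$
The first term is equivalent to a multiple of $[\gamma^{1/p}x^{-N/p}]$. So its conductor is at most $p^{o-1}N+1\le p^oN$.

All components of $w$ lie in $x\kappa[[x]]$. So the $l$-th component of the second term has a pole of order at most $p^lN-1$. By (1) its conductor is at most $p^oN$. ∎

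**4.1.2.** Let $P$ be a finite abelian $p$-group and $B$ an $\mathbb F_p$-algebra. An element $\alpha\in P\otimes W(B)$ defines an étale $P$-torsor over $B$. Its points over an étale $B$-algebra $B'$ are the solutions of $Fx-x=\alpha$ in $P\otimes W(B'_{\rm perf})$. This construction is functorial in $(P,B,\alpha)$.

Every class in $H^1(k((s)),P)$ has a unique representative of the form
$$\alpha=\sum_{i>0,\ p\nmid i}a_i[s^{-i}],\qquad a_i\in P\otimes W(k),\tag{2}$$
with almost all $a_i$ zero. For $P=\mathbb Z/p$ this is the usual Artin-Schreier normal form. The general case follows because the group of such sums and $H^1(k((s)),P)$ are both exact functors of $P$ (cf. also [K-W]).

**4.2. A decomposition of the conductors.** The conductors of different characters of $P$ are governed by different terms of (2). We shall distribute them among new branch points in a way which preserves all the relevant inequalities.

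Let $n\ge1$ and let $j=(j_1,\dots,j_r)$ be a vector of positive integers. Let $\Sigma$ be the cone of those $x\in\mathbb R_{\ge0}^r$ such that
$$p^ax_\mu\le p^bx_\nu\quad\text{whenever}\quad p^aj_\mu\le p^bj_\nu\ \text{ and }\ 0\le a,b<n .$$

**4.2.1. Lemma.** *For every integer $m\ge1$ one can write*
$$j=j'+m(\nu_1+\dots+\nu_h),$$
*where $j'$ and the $\nu_l$ are integral vectors in $\Sigma$. The entries of $j'$ are less than $rmp^{nr}$. The entries of each $\nu_l$ are divisible by $p^n$ and are at most $p^{nr}$.*

**Proof.** Consider a vector spanning an extremal ray of $\Sigma$. Join two of its non-zero coordinates when one of the defining inequalities between them is an equality. The resulting graph is connected. Otherwise one connected component could be rescaled slightly in both directions without leaving $\Sigma$.

Hence the ray has a generator $\rho$ whose non-zero entries are powers of $p$ between $1$ and $p^{(n-1)(r-1)}$. The entries of $p^n\rho$ are at most $p^{nr}$.

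By Carathéodory's theorem $j=\sum_u\lambda_u\rho_u$, with at most $r$ such generators and with $\lambda_u\ge0$. Take for the $\nu_l$ the vectors $p^n\rho_u$, each repeated $\lfloor\lambda_u/(mp^n)\rfloor$ times. The remainder $j'$ has the required properties. ∎

**4.3.** The following is the main result of this section.

**4.3.1. Theorem.** *Assume that the Sylow $p$-subgroups of $G$ are abelian, of order $p^\ell$ and exponent $p^n$. Then*
$$N(G)\le(\ell p^{n\ell}+1)\,|G|.$$

**Proof.** Consider a local action of $I=P\rtimes C\subset G$, and put $m=|C|$. If $P$ is trivial, the constant deformation will do. So assume $P\ne1$.

Write $k[[z]]^P=k[[s]]$, where $C$ acts on $s$ by roots of unity, and put $t=s^m$. Let $\alpha$ be the representative (2) of the $P$-torsor $k((z))$. Its class is invariant under the diagonal action of $C$. By uniqueness, each term $a_i[s^{-i}]$ is invariant.

*The conductors.* Let $\psi:P\to\mathbb Z/p^n$ be a non-zero character. When $\psi(a_i)\in W_n(k)$ is non-zero, let $p^{o_i(\psi)+1}$ be its order. The numbers $ip^{o_i(\psi)}$ are distinct for distinct $i$, because $p\nmid i$. By 4.1.1 a) the conductor of $\psi$ is therefore $j_\psi+1$, where
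$$j_\psi=\max_i\ i\,p^{o_i(\psi)} .$$

The characters with conductor at most a given number form a subgroup. So the $j_\psi$ take $r\le\ell$ distinct values. Let $j$ be the vector of these values and apply 4.2.1. For $x\in\mathbb R^r$ write $x_\psi$ for the coordinate corresponding to the value $j_\psi$.

For each $i$ with $a_i\ne0$, choose a character $\psi_i$ which minimises $j_\psi/p^{o_i(\psi)}$ among those with $\psi(a_i)\ne0$. Define the linear form
$$L_i(x)=x_{\psi_i}/p^{o_i(\psi_i)} .$$
By the definitions of $j_\psi$ and of $\Sigma$ we have
$$i\le L_i(j),\qquad p^{o_i(\psi)}L_i(x)\le x_\psi\quad\text{for all }x\in\Sigma\text{ and all }\psi\text{ with }\psi(a_i)\ne0.\tag{3}$$
Each $L_i(\nu_l)$ is a non-negative integer divisible by $p$, since $o_i(\psi_i)<n$.

*The family.* Choose distinct non-zero elements $\pi_1,\dots,\pi_h$ of the maximal ideal of $R$ which are $m$-th powers. Put
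$$g_i=s^{-i}\prod_{l=1}^h\Bigl(\frac{t}{t-\pi_l}\Bigr)^{L_i(\nu_l)},\qquad \alpha_R=\sum_ia_i[g_i].$$
The element $\alpha_R$ is $C$-invariant and reduces to $\alpha$. It defines a $P$-torsor over $R[s][1/(s\prod_l(t-\pi_l))]$, on which $I$ acts.

Over $k((s))$ this torsor becomes $k((z))$, with an action of $I$ which extends that of $P$. This action differs from the given one by a $1$-cocycle $C\to P$. As $H^1(C,P)=0$, the two actions are isomorphic.

Let $\mathcal Y$ be the normalisation of $\operatorname{Spec}R[s]$ in the torsor. After enlarging $R$ we may assume that its generic fibre is smooth. We now bound the conductors of a non-zero character $\psi$ on the geometric generic fibre.

- At $s=0$ the pole of $g_i$ has order at most $\max\bigl(0,\ i-m\sum_lL_i(\nu_l)\bigr)\le L_i(j')$. By 4.1.1 a) and (3), the conductor there is at most $j'_\psi+1$.
- At each of the $m$ points with $t=\pi_l$ the pole of $g_i$ has order $L_i(\nu_l)$, which is divisible by $p$. By 4.1.1 b) and (3), the conductor there is at most $(\nu_l)_\psi$.

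There are no other branch points in the open disc. So the conductors of $\psi$ add up to at most
$$j'_\psi+1+m\sum_l(\nu_l)_\psi=j_\psi+1 .\tag{4}$$

*Good reduction.* The normal surface $\mathcal Y$ is Cohen-Macaulay. Hence $A=\Gamma(\mathcal Y,\mathcal O)\otimes_{R[s]}R[[s]]$ is free over $R[[s]]$, and $A/\pi A$ is an order in $k[[z]]$.

Let $\mathfrak d\in R[[s]]$ be the discriminant of $A$. By the conductor-discriminant formula, its reduction has order
$$\sum_{\psi\ne0}(j_\psi+1)+2\dim_k\bigl(k[[z]]/(A/\pi A)\bigr).$$
This order is also the number of zeros of $\mathfrak d$ in the open disc. By the same formula on the generic fibre and by (4), that number is at most $\sum_{\psi\ne0}(j_\psi+1)$.

Therefore $A/\pi A=k[[z]]$, and $A=R[[z]]$ is a deformation of the local action. This is the different criterion of Kato and Green-Matignon [G-M].

*The bound.* By 4.2.1 every conductor above is at most $\ell mp^{n\ell}$. So the different of the $P$-cover at any point of the generic fibre is at most $|P|\,\ell mp^{n\ell}$. The tame cover $s\mapsto t$ adds at most $|P|(m-1)$. All generic differents are thus at most $(\ell p^{n\ell}+1)|I|$. ∎

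## V. Wild Hurwitz spaces

**5.1. Generic points.** For $g\ge2$ let $\mathcal H_{g,G}$ be the stack over $k$ of smooth projective connected curves of genus $g$ with a faithful action of $G$. It is a Deligne-Mumford stack of finite type.

We use the local-global principle of Bertin and Mézard ([B-M], 3.3.4 and 3.3.5). Let $Y$ be a $k$-point of $\mathcal H_{g,G}$ and let $g_0$ be the genus of $Y/G$. Choose one point above each branch point, and let $\varphi_i$ be the local action there, with group $I_i$ and different $d_i$. Then the map from the deformation functor of $(Y,G)$ to the product of the deformation functors of the $\varphi_i$ is formally smooth.

Its relative dimension is the dimension of $H^1$ of the invariant direct image of the tangent sheaf. By Riemann-Roch this gives
$$\dim_Y\mathcal H_{g,G}=3g_0-3+\sum_i\Bigl(\bigl\lceil d_i/|I_i|\bigr\rceil+\dim R_{\varphi_i}\Bigr),\tag{5}$$
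where $R_\varphi$ is the versal deformation ring of $\varphi$ in characteristic $p$.

**5.1.1. Theorem.** *Assume that $N(G)$ is finite. This holds if the Sylow $p$-subgroups of $G$ are abelian, or if $F_G$ satisfies (U). Then for every $g\geq 2$, the curves all of whose local differents are at most $N(G)$ form a dense open substack of $\mathcal H_{g,G}$.*

**Proof.** On the universal curve, the sum of the fixed schemes of the non-trivial elements of $G$ is a relative Cartier divisor. Its multiplicities on a geometric fibre are the local differents. So the condition is open.

Let $Y$ be a $k$-point which lies on only one irreducible component. For each $\varphi_i$ choose a deformation, over a common ring $R$, with generic differents at most $N(G)$. By formal smoothness these come from a formal deformation of $(Y,G)$ over $R$. This deformation is algebraisable, since the canonical sheaf is ample.

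Its generic fibre lies on the same component. Every ramification point of that fibre specialises to a conjugate of one of the chosen points, so its different is at most $N(G)$. Hence the open substack meets every component. ∎

**5.1.2. Corollary.** *Let $G$ be a non-trivial $p$-group with $N(G)$ finite. Consider a component of $\mathcal H_{g,G}$ on which the quotient curve has genus $g_0$. Then its generic curve has $p$-rank at least*
$$1-|G|+\frac{p-1}{N(G)}\bigl(2g-2-|G|(2g_0-2)\bigr).$$

**Proof.** By the Riemann-Hurwitz formula, the bracket is the sum of the local differents. So there are at least $\bigl(2g-2-|G|(2g_0-2)\bigr)/N(G)$ ramification points. Each contributes at least $p-1$ to the Deuring-Shafarevich formula. ∎

**5.2. Dimensions.** Let $\mathsf D(g)$ be the dimension of the part of $\mathcal H_{g,G}$ where $g_0=0$. We put $\mathsf D(g)=-\infty$ if this part is empty.

**5.2.1. Theorem.** *Let $G$ be a non-trivial $p$-group with $N(G)$ finite. Then there are positive integers $a$ and $b$ such that $\mathsf D(g+b)=\mathsf D(g)+a$ for all large $g$.*

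**Proof.** Let $\varphi$ be a local action of a non-trivial subgroup $I\subset G$, with different $d\le N(G)$. Define its *type* to be the triple $(I,w,c)$, where
$$w=|G|\,d/|I|,\qquad c=\lceil d/|I|\rceil+\dim R_\varphi .$$

There are only finitely many types. Indeed the tangent space of $R_\varphi$ is $H^1(I,k[[z]]\partial_z)$. This is a subquotient of a free $k[[t]]$-module of rank $|I|^2$. It is killed by the image of the trace map, which contains $t^d$. So its dimension is at most $d|I|^2$.

Call a finite family of types *admissible* if its groups generate $G$. This can be tested in the Frattini quotient, so it is unaffected by conjugating the groups. Let $\mu(W)$ be the maximum of $\sum c$ over the admissible families with $\sum w=W$. We claim that
$$\mathsf D(g)=\mu(2g-2+2|G|)-3 .$$

The inertia groups of a connected cover of $\mathbb P^1$ generate $G$. So 5.1.1 and (5) give the inequality $\le$.

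For the converse we use a theorem of Harbater ([H]; see also [K], 2.1). As $G$ is a $p$-group, any $G$-torsors over the punctured formal discs at a non-empty finite set $S\subset\mathbb P^1$ are the restrictions of one $G$-torsor over $\mathbb P^1-S$. For an admissible family this torsor is connected. Formula (5) then gives the inequality $\ge$.

Now choose a type $\tau_0=(I_0,w_0,c_0)$ for which $c/w$ is maximal. Take a family which realises $\mu(W)$, and set aside at most $|G|$ of its members whose groups generate $G$. Among any $w_0$ of the other members, some non-empty subfamily has total weight divisible by $w_0$. Replacing that subfamily by copies of $\tau_0$ does not decrease $\sum c$.

So we may assume that all but a bounded number of members are equal to $\tau_0$. For large $W$ one copy of $\tau_0$ can then be removed without losing admissibility, and hence $\mu(W)\le\mu(W-w_0)+c_0$. The opposite inequality is obtained by adding a copy of $\tau_0$. The theorem follows with $b=w_0$ and $a=2c_0$. ∎

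**5.2.2. Question.** Can the finiteness of $N(G)$ be proved for all finite groups without using (U)?
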